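# Order Parameters and a First Order Transition for the Dual Plaquette 3D Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $3d$ plaquette Ising model has four equivalent dual formulations. What is known about their order parameters, first order transitions and $1/L^2$ finite size scaling rests largely on simulations and heuristic arguments. For Ising spins, at every temperature, we prove that a nearest neighbour dipole is the optimal order parameter for the planar subsystem symmetry in all five formulations. Only three patterns of symmetry breaking are possible, and order on one side of the duality forces exponential decay on the other. We then extend the four duals to spins in any abelian group of order $N$. For large $N$ we prove that all five models have a first order transition, and derive the $1/L^2$ shift of the specific heat peak with its exact amplitude. We do not prove that the transition is first order for $N=2$.

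## 1. Introduction

Kramers–Wannier duality maps the $3d$ plaquette, or gonihedric, Ising Hamiltonian [1]

$$H=-\sum_{\Box}\sigma_i\sigma_j\sigma_k\sigma_l \tag{1}$$

onto the anisotropic nearest neighbour Hamiltonian [2]

$$H_{dual0}=-\sum_x\sum_{a=1}^3 s^a(x-e_a)\,s^a(x),\qquad s^1s^2s^3=1, \tag{2}$$

whose three Ising spins live in the cubes of the original lattice. The couplings $K$ and $K^*$ satisfy $\tanh K^*=e^{-2K}$. Throughout, $\{a,b,c\}=\{1,2,3\}$, and $V=L^3$ is the volume of a periodic lattice.

Both models have a planar subsystem symmetry. In (1) we may flip all the spins in a lattice plane, and in (2) we may flip $s^b$ and $s^c$ in a plane perpendicular to $e_a$. Flipping all the planes of one orientation gives a *global* flip.

Johnston and Ranasinghe [3] related (2) to an Ashkin–Teller form $H_{dual1}$, a three-flavour form $H_{dual2}$ and a form $H_{dual3}$ with link spins. They gave Monte-Carlo evidence of a first order transition and asked for a less heuristic account of the order parameter.

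The usual candidate is the "fuki-nuke" dipole, which is borrowed from an anisotropic limit and performs well in simulations [4]. Line magnetizations have been used for the dual [5]. A general rigorous theory of symmetry breaking in such ferromagnets exists at low temperature [6], but it does not say which observable orders first on cooling.

At the transition, Mueller, Janke and Johnston [7] used a heuristic two-phase model to predict a finite size shift of order $1/L^2$, which they confirmed numerically. The rigorous theory of first order scaling [8] assumes a fixed number of phases and so does not apply. Potts and clock variants of (1) have also been studied [9], but we know of no proof of a first order transition for the isotropic model with any number of spin states.

In this paper we prove three results. Let $\langle\cdot\rangle^+$ be the infinite volume state with $+$ boundary conditions. Define the dipoles

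$$P(x)=\sigma_x\sigma_{x+e_3},\qquad P^*(x)=s^1(x)\,s^1(x+e_3),$$

and put

$$m=\langle P(0)\rangle^+,\quad M=\langle\sigma_0\rangle^+,\quad m^*=\langle P^*(0)\rangle^+,\quad M^*=\langle s^1(0)\rangle^+ .$$

A *monomial* is a finite product of spins. It is *charged* if some plane flip changes its sign.

* **Result A (Ising spins, all temperatures).** In every Gibbs state of (1), a charged monomial $O$ satisfies $|\langle O\rangle|\le M$ if a global flip changes its sign, and $|\langle O\rangle|\le m$ otherwise. All Gibbs states have the full subsystem symmetry if and only if $m=0$. The $+$ state retains exactly the global flips if $m>0=M$, and none of the symmetry if $M>0$. The same holds in the four duals with $m^*$ and $M^*$.

* **Result B (Ising spins, all temperatures).** For every $r\ge1$,
$$m^*(K^*)^2\le\langle P^*(0)P^*(re_1)\rangle^+_{K^*}\le\exp\Big(-4r\int_0^K m(k)^2\,dk\Big), \tag{3}$$
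$$m(K)^2\le\langle P(0)P(re_1)\rangle^+_{K}\le\exp\Big(-2r\int_0^{K^*} m^*(k)^2\tanh 2k\,dk\Big). \tag{4}$$
In particular, there is at most one $K$ at which both (1) and its duals break their symmetry.

* **Result C (large $N$).** There is an $N_0$ such that, for every abelian group of order $N\ge N_0$, the five isotropic models of Section 2 have a first order transition. Let $\beta_c$ and $\Delta e>0$ be the transition point and latent heat per site of any one of them. On the periodic lattice, any maximum of its specific heat in a window $|\beta-\beta_c|\le c/L$, with $c$ a small constant, lies at
$$\beta_c-\frac{n_L\log N}{L^3\,\Delta e}+O(L^{-4}), \tag{5}$$
where $n_L=3L-2$ for the plaquette model and $n_L=3L-1$ for the four duals.

Result C follows from formulae for the partition functions with exponentially small errors, Equations (19) and (20) below.

## 2. Duals for Any Group

Let $G$ be an abelian group of order $N$, written additively, and let $\delta$ be the indicator of $0\in G$. We label a cube by its lowest corner $x$. The plaquette $p=(x,a)$ separates the cubes $x-e_a$ and $x$, and $\nabla_a$ is the forward difference.

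Take spins $g(x)\in G$ on the vertices and $s(x)\in G^3$, with $s^1+s^2+s^3=0$, in the cubes. Set

$$(Dg)_{(x,a)}=\nabla_b\nabla_c\,g(x),\qquad (D^*s)_{(x,a)}=s^a(x)-s^a(x-e_a),$$

$$H=-\sum_p\delta\big((Dg)_p\big),\qquad H_{dual0}=-\sum_p\delta\big((D^*s)_p\big). \tag{6}$$

The inverse temperatures are related by $(e^\beta-1)(e^{\beta^*}-1)=N$. For $G=\mathbb Z_2$ we recover (1) and (2) up to constants, with $\beta=2K$ and $\beta^*=2K^*$.

The other three duals of [3] generalize directly.

* $H_{dual1}$ is obtained by writing $s=(-\sigma-\tau,\tau,\sigma)$.
* $H_{dual2}$ is obtained by writing $s=(\tau-\sigma,\mu-\tau,\sigma-\mu)$. It is invariant under a common local shift of $\sigma,\tau,\mu$.
* Each term of $H_{dual2}$ is $\delta(u-w)$, where $u$ and $w$ are the differences of two flavours along a link. Replacing it by $\delta(u-U)+\delta(w-U)$, with a link spin $U\in G$, gives $H_{dual3}$.

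Summing over $U$ at inverse temperature $\tilde\beta$ gives

$$e^{\beta^*}-1=\frac{(e^{\tilde\beta}-1)^2}{2e^{\tilde\beta}+N-2},$$

which is smooth and has positive derivative for $\tilde\beta>0$. Thus

$$Z_{dual1}=Z_{dual0},\qquad Z_{dual2}=N^VZ_{dual0},\qquad Z_{dual3}=(2e^{\tilde\beta}+N-2)^{3V}Z_{dual2}. \tag{7}$$

The field $s$ has the same distribution in all four formulations, so it suffices to treat $H$ and $H_{dual0}$.

Call a plaquette function $f^a(x)\in G$ *closed* if $\nabla_1f^1=\nabla_2f^2=\nabla_3f^3$ on every cube. Every $Dg$ is closed. We need three further facts.

**(i)** *A closed function on a box equals $Dg$ for some $g$.* Set $g=0$ on the three edges of the box through its lowest corner, and use $f$ to determine $g$ on the three faces through that corner. Fix each remaining vertex, in lexicographic order, using one upper face of the cube below it. On that cube $f-Dg$ is closed and vanishes on the three lower faces and one upper face. It therefore vanishes on all six.

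**(ii)** *A closed function supported on the interior plaquettes of a box equals $Dg$ for a unique $g$ supported on the interior vertices.* Let $g(x)$ be the sum of $\nabla_1f^1(y)$ over all $y$ with $y_a<x_a$ for every $a$. Since $\nabla_1f^1=\nabla_af^a$ sums to zero along each line in direction $a$, $g$ has the stated support. Moreover $\nabla_a(Dg-f)^a=0$, which forces $Dg=f$ because the supports are finite. The same reasoning shows that $D$ is injective on finitely supported functions.

**(iii)** *A function is closed on a set of cubes if and only if it is orthogonal to $D^*s$ for all $s$ supported on those cubes.* Here $G$ is identified with its character group. Summation by parts pairs $\nabla_af^a$ with $s^a$, and a triple annihilates all triples of sum zero exactly when its three entries are equal.

## 3. Folding

In this section and the next, $N=2$ and the spins are $\pm1$. Both (1) and (2) are ferromagnets, in the sense that each interaction is a monomial with a non-negative coupling.

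We use the Griffiths (GKS) inequalities $\langle A\rangle\ge0$ and $\langle AB\rangle\ge\langle A\rangle\langle B\rangle$ for monomials, and their standard consequences [10]. Expectations of monomials with $+$ boundary conditions increase with the coupling and decrease with the box. The limiting state has the lattice symmetries, and $|\langle O\rangle|\le\langle O\rangle^+$ in every Gibbs state.

Let $\theta$ be the reflection in a plane midway between two layers of spins, and let $A,B$ be monomials on the same side of it. Then

$$\langle A\,\theta B\rangle^+\le\langle AB\rangle^+. \tag{8}$$

This is a reflection inequality of the kind due to Schrader, Messager, Miracle-Solé and Hegerfeldt [11]. We check that it holds for the present interactions.

Work in a $\theta$-symmetric box, and condition on the products $\eta$ of each spin with its mirror image. An interaction that straddles the mirror depends only on $\eta$. An interaction $b_p$ on one side combines with its image to give $(1+b_p(\eta))\,b_p$, so the conditional model is again a ferromagnet. Now

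$$(A-\theta A)(B-\theta B)=(1-A(\eta))(1-B(\eta))\,AB,$$

and the right hand side has non-negative conditional expectation. Expanding the left hand side and letting the box grow gives (8).

Place the mirror just inside the outermost layer occupied by a monomial. Then (8) says that *pushing that layer onto its neighbour cannot decrease the expectation*. Spins which land on the same site are multiplied together. This move preserves the behaviour under global flips and under plane flips of the other two orientations.

If a global flip changes the sign of $O$, repeated pushing in all three directions leaves one non-trivial spin at a single site. Hence $\langle O\rangle^+\le M$, or $M^*$ in the dual.

Suppose instead that $O$ is globally invariant but charged under a plane perpendicular to $e_3$, say. Push in directions 1 and 2 until $O$ lies on a vertical line. Let $t$ be the lowest plane under which it is charged. Push the lower layers up to height $t$, which keeps that plane charged, and push the higher layers down to height $t+1$.

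Global invariance forces the two remaining factors to be of the same kind. In (1) the result is $P$. In (2) it is $s^1s^1$ or $s^2s^2$ on two vertically adjacent sites. Hence $\langle O\rangle^+\le m$, or $m^*$ in the dual, which proves the two bounds in Result A.

Since $m\ge M^2$, the condition $m=0$ makes every charged expectation vanish in every Gibbs state. If $m>0$, any globally invariant monomial is a product of nearest neighbour dipoles, together with interaction terms in the dual case. Its $+$ expectation is then positive by GKS. If $M>0$, every monomial has positive expectation.

A flip preserves the $+$ state exactly when it fixes all monomials of non-zero expectation. This gives the three patterns and completes Result A.

In the original variables of [3], $m^*$ is $\langle\sigma_i\sigma_j\rangle^+$ for $H_{dual1}$ and $\langle\sigma_i\mu_i\sigma_j\mu_j\rangle^+$ for $H_{dual2}$ and $H_{dual3}$. The link $ij$ must be taken *transverse* to the axis along which that product appears in $H_{dual1}$ or $H_{dual2}$.

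The order can also be measured without breaking the symmetry. Lebowitz [12] showed that, whenever the free energy of such a ferromagnet is differentiable in $K$, all translation invariant Gibbs states agree on products of interaction terms. This covers all but countably many $K$.

The correlator $P(0)P(re_1)$ is such a product. Its $+$ expectation is at least $m^2$ by GKS, and tends to $m^2$ because surrounding each dipole by a large $+$ box can only increase it. Outside a countable set of couplings it therefore tends to $m^2$ in every translation invariant Gibbs state. The same applies to $P^*$.

## 4. Order versus Disorder

Write $b_p$ for the interaction on the plaquette $p$ in either model, and $b_S=\prod_{p\in S}b_p$. Let $Z_S^+$ be the partition function in a box $\Lambda$ with $+$ boundary conditions and with the couplings on $S$ reversed. For $S$ inside the box, duality takes the form

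$$\langle b_S\rangle^{free}\ \text{in one model}\;=\;Z_S^+/Z^+\ \text{in the other}. \tag{9}$$

To see this, first take (2) on the cubes of $\Lambda$. By (iii), its high temperature graphs are the closed functions on the interior plaquettes. By (ii), these are the sets of violated plaquettes of (1) with $+$ spins on $\partial\Lambda$.

Next take (1) on all the plaquettes of $\Lambda$. Its graphs are the functions orthogonal to every $Dg$. By (i) and (iii), these are the $D^*s$ with $s$ trivial outside $\Lambda$, and $D^*$ is injective on such $s$. In both cases, inserting $b_S$ adds $S$ to each graph modulo 2, which gives (9).

These descriptions also show that the ordered phases exist. Split the violated interactions into connected components, joined through cubes for (1) and through vertices for (2). Each component can be removed by flipping spins within its bounding box. A given component of size $n$ thus has probability at most $e^{-2Kn}$, or $e^{-2K^*n}$ in the dual. At most $C^n$ such sets have a bounding box containing the origin. Hence $M>0$ for large $K$ and $M^*>0$ for large $K^*$.

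To bound (9) we adapt the surface tension argument of Lebowitz and Pfister [13] to line defects. Let $\epsilon_p=-1$ on $S$ and $\epsilon_p=1$ elsewhere. Denote expectations in the $+$ box by $\langle\cdot\rangle$, and those with reversed couplings by $\langle\cdot\rangle'$. At coupling $k$,

$$\frac{d}{dk}\log\frac{Z^+}{Z_S^+}=\sum_p\Delta(b_p),\qquad \Delta(B)=\langle B\rangle-\epsilon_B\langle B\rangle', \tag{10}$$

where $\epsilon_B$ is the product of the $\epsilon_p$ over the factors of $B$.

Sample the two systems independently and condition on the product $\eta$ of the two configurations. The first system is then a ferromagnet with couplings $k(1+u_p)$, where $u_p=\epsilon_pb_p(\eta)$. Therefore

$$\Delta(B)=\mathbb E\big[(1-u_B)\langle B\rangle_\eta\big],$$

with a non-negative integrand. Inserting the sign $A(\eta)$ into the expectation, for any monomial $A$, gives Lebowitz's inequality [12]

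$$\Delta(B)\ge\big|\langle AB\rangle\langle A\rangle'-\epsilon_B\langle A\rangle\langle AB\rangle'\big|. \tag{11}$$

Consider a chain of monomials $A_0=1,A_1,\dots,A_n=1$ with $\langle A_i\rangle\ge a>0$. Suppose that each $B_i=A_{i-1}A_i$ is a product of interactions and that $\prod_i\epsilon_{B_i}=-1$. By (11), the ratios $w_i=\langle A_i\rangle'/\langle A_i\rangle$ obey

$$|w_{i-1}-\epsilon_{B_i}w_i|\le\Delta(B_i)/a^2.$$

Since $w_0=w_n=1$ and the signs multiply to $-1$, telescoping gives

$$\sum_i\Delta(B_i)\ge2a^2. \tag{12}$$

For (3), note that $P^*(0)P^*(re_1)=b_S$, where $S$ consists of the $2r$ plaquettes $(ie_1+je_3,1)$ with $1\le i\le r$ and $j=0,1$. In (1), the interaction on $(x,1)$ is $P(x)P(x+e_2)$.

Through each plaquette of $S$ there thus runs a chain of dipoles in direction 2, whose ends lie on the boundary. These $2r$ chains use disjoint plaquettes, and each meets $S$ once. By (12), the derivative in (10) is at least $4r\,m(k)^2$. Integrating from $k=0$ proves the upper bound in (3) for the free state.

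For (4), $S$ consists of the $r$ plaquettes $(ie_1,2)$ with $0\le i<r$. Through each we run a chain of dual dipoles $s^2(x)s^2(x+e_3)$ in direction 2. Each step is now a product $b_pb_{p'}$ of two interactions, and

$$\Delta(b_pb_{p'})\le\frac{\Delta(b_p)+\Delta(b_{p'})}{\tanh2k}.$$

Indeed, the integrand on the left vanishes unless exactly one of $u_p,u_{p'}$ is $-1$. If $u_p=-1$ and $u_{p'}=1$, then GKS gives

$$\langle b_p\rangle_\eta\ge\langle b_pb_{p'}\rangle_\eta\langle b_{p'}\rangle_\eta\ge\langle b_pb_{p'}\rangle_\eta\tanh2k .$$

The $r$ chains use disjoint plaquettes, so the derivative in (10) is at least $2r\,m^*(k)^2\tanh2k$. This proves the upper bound in (4) for the free state.

Both correlators are products of interactions, so their free and $+$ expectations agree at all but countably many couplings. The $+$ expectations increase with the coupling, and the bounds are continuous in it. Approaching any coupling from above therefore extends the bounds to the $+$ state everywhere. The lower bounds are GKS.

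Finally, if $m(K_0)>0$, then letting $r\to\infty$ in (3) gives $m^*=0$ at the dual of every $K>K_0$. This completes Result B.

## 5. Random Clusters

We return to a general group $G$ and the periodic lattice. Put $v=e^\beta-1$ and $h=\log v-\frac13\log N$.

Expanding $e^{\beta\delta}=1+v\delta$ gives a sum over sets $\omega$ of *occupied* plaquettes, on which $Dg=0$. Let $F$ be the set of *vacant* plaquettes. In the dual expansion we label each term by the set $F$ on which $D^*s=0$.

Write $\ker\omega$ and $\ker^*F$ for the two groups of solutions. Let $C(F)$ be the group of closed functions supported on $F$, and $B(F)$ the subgroup of those of the form $Dg$.

A function $g$ with $Dg=0$ everywhere is a sum of three functions of one coordinate each, so there are $N^{3L-2}$ of them. If $D^*s=0$ everywhere, then $s^a$ is independent of $x_a$. Applying $\nabla_b\nabla_c$ to $s^1+s^2+s^3=0$ then shows that $s^1=w_2(x_2)-w_3(x_3)$ and cyclically, which gives $N^{3L-1}$ solutions.

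Fact (iii) gives $|\ker^*F|=N^{2V-|F|}|C(F)|$. Hence

$$N^{-V}Z=\sum_\omega e^{h|\omega|}W(\omega),\qquad (v/N)^{3V}Z_{dual0}=\sum_\omega e^{h|\omega|}W^*(\omega), \tag{13}$$

where

$$W=N^{|\omega|/3-V}|\ker\omega|=N^{3L-2-|F|/3}|B(F)|,$$

$$W^*=N^{2|F|/3-2V}|\ker^*F|=N^{-|F|/3}|C(F)|.$$

The empty configuration has $(W,W^*)=(1,N^{3L-1})$, and the full one has $(W,W^*)=(N^{3L-2},1)$. As in the plaquette random cluster model for gauge theory [14], the two weights differ by a homological factor. Here that factor can be exponentially large in $L$.

The essential step is a Peierls bound which distributes this degeneracy in proportion to volume. Let $n(\omega)$ count the *mixed* cubes, which have both occupied and vacant faces. For $L\ge72$,

$$\log_NW\le(3L-2)\frac{|\omega|}{3V}-\frac{n(\omega)}8,\qquad \log_NW^*\le(3L-1)\frac{|F|}{3V}-\frac{n(\omega)}8. \tag{14}$$

We prove both bounds together. Choose an origin and a direction along each axis, use coordinates in $\{0,\dots,L-1\}$, and order the spins lexicographically.

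For $W$, attach to a vertex $x$ the three plaquettes having $x$ as their highest corner. For $W^*$, attach to a cube $x$ its three lower faces. Each plaquette is attached exactly once, and each triple meets at a corner of a cube. Call $x$ mixed if its triple contains both occupied and vacant plaquettes.

The spin at $x$ has $N^\nu$ values, with $\nu=1$ for $W$ and $\nu=2$ for $W^*$. Let $j(x)$ count the attached plaquettes which impose a constraint, and let $j'(x)$ count those whose other spins all precede $x$. Given the earlier spins, at most $N^{\nu-\min(j',\nu)}$ values remain. The logarithm of the weight is therefore at most

$$\sum_x\Big[\frac{\nu j(x)}3-\min(j'(x),\nu)\Big].$$

There are three cases for the summand.

* Away from the three coordinate planes, $j'=j$. The summand is zero if $x$ is unmixed and at most $-1/3$ if it is mixed.
* On those planes, a mixed $x$ contributes at most $4/3$.
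* On those planes, an unmixed $x$ contributes $\lambda(x)j(x)/3$. Here $\lambda=1$ on the three axes and $\lambda=0$ elsewhere, except that $\lambda(0)=2$ for $W^*$.

The sum of $\lambda$ is $3L-2$ for $W$ and $3L-1$ for $W^*$. Now average over the choice of origin. The $\lambda$ terms are bounded by the first terms in (14). A given site lies on the coordinate planes with probability at most $3/L$, so each mixed site contributes at most a further $-1/3+6/L\le-1/4$.

Finally, average over the eight choices of directions. Each corner of each cube is used in exactly one of them, and a mixed cube has at least four mixed corners. The average number of mixed sites is thus at least $n(\omega)/2$, which proves (14).

## 6. Contours

We follow the contour approach to the Potts random cluster model [8, 15], using thickened clusters as in [16]. What has to be established is that the weights factorize in spite of the subsystem symmetry.

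Let $X$ consist of the occupied plaquettes, their edges and vertices, and the cubes with six occupied faces. Replace every cell of the lattice by a block of side $1/2$ with the same centre. These blocks tile space. We call the blocks of $X$ *ordered* (o) and the rest *disordered* (d).

Since $X$ contains the faces of each of its cells, the interface near each block corner is empty or a monotone stepped surface. The interface is therefore a disjoint union of closed surfaces, the *contours*. We write $|\gamma|$ for the number of block faces in a contour $\gamma$.

A set of cells comes from some $\omega$ exactly when four local patterns are absent:

* a cell in the set with a face outside it;
* a vertex in the set with none of its edges;
* an edge in the set with none of its plaquettes;
* a cube outside the set with all six faces in it.

Each pattern is witnessed by a connected piece of interface. Hence any disjoint family of admissible contours, with consistently labelled sides, comes from a configuration.

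Every piece of interface separates a cell of $X$ from a cell outside $X$, and these cells share a vertex. The eight cubes at that vertex cannot all be full or all be empty, so one of them is mixed. Consequently

$$N^{-n(\omega)/8}\le \exp\Big(-\alpha\sum_\gamma|\gamma|\Big),\qquad\alpha=c_0\log N, \tag{15}$$

for an absolute constant $c_0>0$.

Call a contour *small* if it fits in a cube of side $\lfloor L/4\rfloor$, and *large* otherwise. A small contour has an interior, containing a non-empty set of plaquettes $A=A(\gamma)$. Its *type* is the label just outside it. Measuring diameters in the maximum norm and counting along lattice lines, we have

$$|A(\gamma)|\le\operatorname{diam}(\gamma)\,|\gamma|\le|\gamma|^2.$$

We claim that erasing an innermost small contour divides both $W$ and $W^*$ by the same factor $\rho(\gamma)$, which depends only on $\gamma$.

For type d, the plaquettes of $A$ are occupied and share no vertex with any other occupied plaquette. Let $D_A$ be the group of restrictions of functions $Dg$ to $A$. Vacating $A$ multiplies $|\ker\omega|$ by $|D_A|$.

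It also multiplies $|C(F)|$ by $|D_A|$, because restriction to $A$ maps $C(F\cup A)$ onto $D_A$ with kernel $C(F)$. The image lies in $D_A$ by (i). It is all of $D_A$ because $Dg\in C(F\cup A)$ whenever $g$ is supported on the vertices of $A$. Hence

$$\rho(\gamma)=N^{|A|/3}/|D_A|.$$

For type o, the plaquettes of $A$ are vacant and share no cube with any other vacant plaquette. Thus $C(F)=C(F\setminus A)\oplus C(A)$. By (ii), every element of $C(A)$ is a $Dg$, so also $B(F)=B(F\setminus A)\oplus C(A)$. Hence

$$\rho(\gamma)=N^{-|A|/3}|C(A)|.$$

This proves the claim. Now place $\gamma$ alone on an arbitrarily large torus, and apply (14) to $W$ for type d and to $W^*$ for type o. The first term in (14) tends to zero, and (15) gives

$$\rho(\gamma)\le e^{-\alpha|\gamma|}. \tag{16}$$

Erasing all small contours, from the inside out, leaves a configuration $\omega_0$ with only large contours. The weight of $\omega$ in either sum (13) is that of $\omega_0$ times

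$$\prod_\gamma\rho(\gamma)e^{\pm h|A(\gamma)|},$$

with the upper sign for type d.

For a region $R$ and a label $\ell\in\{\mathrm o,\mathrm d\}$, let $Z_\ell(R)$ be the sum of these products over consistent families of small contours inside $R$ whose outermost members have type $\ell$. Resumming the interiors in the usual way turns $Z_\ell(R)$ into a sum over *all* disjoint families of type $\ell$, with activities

$$z(\gamma)=\rho(\gamma)\,e^{\pm h|A(\gamma)|}\,\frac{Z_{\bar\ell}(\operatorname{int}\gamma)}{Z_\ell(\operatorname{int}\gamma)}.$$

Here $\bar\ell$ is the opposite label. The activity is a ratio of sums of positive multiples of $e^{ht}$ with $|t|\le|A(\gamma)|$. Therefore

$$|\partial_h^jz(\gamma)|\le C|\gamma|^{2j}z(\gamma),\qquad j\le2. \tag{17}$$

## 7. Coexistence and Finite Size Scaling

Call a contour *stable* if $z(\gamma)\le e^{-(\alpha-3)|\gamma|}$. At most $C^n$ contours of size $n$ touch or surround a given point, so for large $\alpha$ the cluster expansion of Kotecký and Preiss [17] applies to any collection of stable contours.

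We use it in the following form. The logarithm of the partition function is an absolutely convergent sum over clusters of intersecting contours. Multiply the absolute weight of each cluster by $e^{3n}$, where $n$ is its total size. The sum over clusters touching or surrounding a given point is then at most $\varepsilon$, where $\varepsilon\to0$ as $\alpha\to\infty$. By (17), the same bound holds for the first two derivatives in $h$.

Suppose that all contours of diameter at most $k$ are stable, and retain only those. Share the weight of each cluster equally among the plaquettes it encloses. By cubic symmetry, every plaquette of $\mathbb Z^3$ receives the same total $\pi_\ell^k$.

Consider a bounded region $R$ which contains $|R|$ plaquettes and admits no contour of diameter greater than $k$. Only clusters touching or surrounding its boundary are miscounted. After adjusting $\varepsilon$ by a constant factor,

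$$\big|\log Z_\ell(R)-\pi_\ell^k|R|\big|\le\varepsilon|\partial R|, \tag{18}$$

together with two derivatives. Set

$$\psi_{\rm o}^k=h+\pi_{\rm o}^k,\qquad \psi_{\rm d}^k=\pi_{\rm d}^k,\qquad \phi_k=\psi_{\rm o}^k-\psi_{\rm d}^k.$$

Then $|\phi_k'-1|\le2\varepsilon$.

We locate the transition by the standard induction on diameter [8, 18]. The hypothesis at step $k$ is that all contours of diameter at most $k$ are stable on an interval

$$I_k=\{h:|h-h_k|\le1/(k+1)\},\qquad\text{where }\phi_k(h_k)=0.$$

This holds for $k=0$ with $\phi_0=h$ and $h_0=0$.

On $I_k$ we have $|\phi_k|\le2/(k+1)$. A contour of diameter at most $k+1$ encloses only contours of diameter at most $k$. By (16) and (18),

$$z(\gamma)\le\exp\big(-\alpha|\gamma|+|\phi_k||A(\gamma)|+2\varepsilon|\gamma|\big)\le e^{-(\alpha-3)|\gamma|},$$

so this contour is also stable on $I_k$.

The clusters added at this step have size greater than $k$. Hence each $\psi_\ell^{k+1}$ differs from $\psi_\ell^k$ by at most $\varepsilon e^{-3k}$, together with two derivatives. It follows that $\phi_{k+1}$ has a zero within $4\varepsilon e^{-3k}$ of $h_k$. For small $\varepsilon$ this gives $I_{k+1}\subset I_k$ and completes the induction.

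The points $h_k$ converge exponentially fast to a point $h_c=O(\varepsilon)$, at which all contours are stable. The values and first two derivatives of $\psi_\ell^k$ at $h_c$ also converge exponentially fast. We write $\Delta=\lim_k\phi_k'(h_c)=1+O(\varepsilon)$.

Now take $k=\lfloor L/4\rfloor$ and drop the superscript. For large $L$, the window $|h-h_c|\le1/L$ lies in $I_k$. A cluster of size less than $L$ lifts to $\mathbb Z^3$, so (18) holds on the torus with an additional error $O(e^{-2L})$. The configurations without large contours therefore contribute

$$\big(N^{3L-2}e^{3V\psi_{\rm o}}+e^{3V\psi_{\rm d}}\big)\big(1+O(e^{-2L})\big)$$

to the first sum in (13).

Consider next a configuration $\omega_0$ whose large contours have total size $S>0$. By (14), (15) and (18), its contribution, summed over all small contours, is at most

$$\exp\Big[|\omega_0|\Big(\psi_{\rm o}+\frac{(3L-2)\log N}{3V}\Big)+(3V-|\omega_0|)\psi_{\rm d}-(\alpha-1)S\Big].$$

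The exponent is *linear* in $|\omega_0|$. The contribution is therefore at most

$$e^{-(\alpha-1)S}\max\big(N^{3L-2}e^{3V\psi_{\rm o}},\,e^{3V\psi_{\rm d}}\big).$$

This is where the precise form of (14) is needed. Every large contour has size at least $L/4$, so for large $\alpha$ the sum of $e^{-(\alpha-1)S}$ over all such $\omega_0$ is $O(e^{-2L})$.

The argument for $W^*$ is identical, with the degeneracy attached to the vacant phase. Writing $f_\ell=3\psi_\ell+\log N$, we obtain

$$Z=\big(N^{3L-2}e^{Vf_{\rm o}}+e^{Vf_{\rm d}}\big)\big(1+O(e^{-L})\big), \tag{19}$$

$$Z_{dual0}=(N^2/v^3)^V\big(e^{Vf_{\rm o}}+N^{3L-1}e^{Vf_{\rm d}}\big)\big(1+O(e^{-L})\big), \tag{20}$$

uniformly in the window. The error estimates also hold after two differentiations. For the cluster terms this follows from (17). The large contour terms are positive multiples of $e^{h|\omega|}$, so each derivative costs only a factor $O(V)$. Equation (7) gives the other three duals.

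To identify the transition, let $p(h)$ be the infinite volume limit of $(3V)^{-1}$ times the logarithm of either sum in (13). The two limits agree because $\log(W^*/W)=O(L)$, and $p$ is convex.

At $h=h_c\pm1/L$, one term in (19) dominates the other by a factor exponential in $L^2$. The finite volume derivatives there tend to the limiting values of $\psi_{\rm o}'(h_c)$ and $\psi_{\rm d}'(h_c)$ respectively. By convexity, both values lie between the left and right derivatives of $p$ at $h_c$. Thus $p'$ jumps by at least $\Delta$.

The jump is exactly $\Delta$. We have

$$\ker(\omega\cup\omega')=\ker\omega\cap\ker\omega',\qquad \ker(\omega\cap\omega')\supset\ker\omega+\ker\omega',$$

so $W(\omega\cup\omega')W(\omega\cap\omega')\ge W(\omega)W(\omega')$ and the FKG inequality applies.

The occupied density in a fixed box $R$ is therefore at most its value conditioned on all other plaquettes being occupied. That value is $1+|R|^{-1}\partial_h\log Z_{\rm o}(R)$. Let $L\to\infty$, then $h\downarrow h_c$, and finally let $R$ grow, using (18). This gives $p'(h_c+)\le\psi_{\rm o}'(h_c)$. Conditioning on vacant plaquettes gives $p'(h_c-)\ge\psi_{\rm d}'(h_c)$ in the same way.

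Each of the five models consequently has latent heat

$$\Delta e=3\Delta\,|dh/d\beta|>0$$

in its own inverse temperature. For the plaquette model, $e^{\beta_c}N^{-1/3}\to1$ and $\Delta e\to3$ as $N\to\infty$.

It remains to locate the specific heat peak. For any of the five models, let $y(\beta)$ be the logarithm of the ratio of the degenerate term to the other term in (19) or (20). Up to exponentially small errors,

$$y(\beta_c)=n_L\log N,\qquad y'(\beta_c)=V\Delta e,$$

while $y''=O(V)$. Thus $y$ vanishes at a point $\beta_0$ given by (5).

The variance of the energy is

$$\partial_\beta^2\log Z=\frac{y'(\beta)^2}{4\cosh^2(y(\beta)/2)}+O(V).$$

Suppose its maximum in the window is at $\beta_0+t$. Comparison with the value at $\beta_0$ gives $\cosh^2(y/2)\le1+O(|t|+1/V)$. Hence $V^2t^2=O(|t|+1/V)$, and so $t=O(V^{-3/2})$, which is smaller than the error in (5). Multiplying by $\beta^2/V$ to form the specific heat does not alter this estimate. This completes Result C.

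## 8. Discussion

For every finite abelian group we have the chain

$$H_{dual3}\xrightarrow{\text{sum over links}}H_{dual2}\xrightarrow{\text{gauge fixing}}H_{dual1}\xrightarrow{\text{relabelling}}H_{dual0}\xrightarrow{\text{duality}}H .$$

The first three steps preserve the distribution of $s$ exactly. The last preserves every small contour weight but moves the subsystem degeneracy from one phase to the other.

This has a visible consequence at large $N$. In the common variable $h$, the specific heat peaks of the plaquette model and its duals lie on opposite sides of $h_c$. Their separation is

$$\frac{(6L-3)\log N}{3V\Delta}+O(L^{-4}),$$

and $6L-3$ is the exponent in the ground state degeneracy of the X-Cube model [19].

For Ising spins, Results A and B answer the question about order parameters raised in [3]. The fuki-nuke dipole is more than an analogy with the anisotropic limit. No charged local observable can order unless it does, and the transverse dipole $P^*$ plays the same role in all four duals.

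Two matters remain open for $N=2$. First, our proof of a first order transition needs $N$ large, and we have not optimized $N_0$. The evidence for Ising spins therefore remains numerical [3, 7]. Second, Results A and B do not exclude a phase with dipole order but no magnetization, or an interval in which neither side of the duality is ordered. The simulations point to a single transition, and a proof of this would be the natural next step.
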